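\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\ti}{\tilde\imath}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\lb}[2]{\{#1\,{}_\lambda\,#2\}}

\begin{document}

\title[Rectangular $\W$-superalgebras via a row and a column]{Rectangular $\W$-superalgebras and their integrable systems\\ via a row and a column of differential operators}
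\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpentier, Lee and Suh identified the rectangular classical $\W$-superalgebras of $\gl(Nm|Nn)$ with Poisson vertex superalgebras of Adler type and constructed integrable hierarchies on them. We give a short proof of these results that starts from the definition of the $\W$-superalgebra. The free generators and the bracket are both read off from one column and one row of differential operators attached to the Drinfeld--Sokolov operator.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries equation belongs to a family of hierarchies, one for each order $N\ge2$ of a monic differential operator $L$. Gelfand and Dickey \cite{GD76} constructed them from fractional powers, in the form $dL/dt_k=[(L^{k/N})_+,L]$. They are Hamiltonian for the quadratic Gelfand--Dickey bracket, which assigns to a functional with gradient $F$ the vector field
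\begin{equation}\label{eq:J}
J(F)=(LF)_+L-L(FL)_+=L(FL)_--(LF)_-L
\end{equation}
introduced by Adler \cite{Adl79}.

Drinfeld and Sokolov \cite{DS85} obtained this bracket by reducing the affine bracket of $\gl_N$ at a principal nilpotent element. Feh\'er, Harnad and Marshall \cite{FHM93} treated rectangular nilpotent elements, for which $L$ has matrix coefficients; their argument uses the Poisson--Lie property of the bracket. De Sole, Kac and Valeri \cite{DSKV15,DSKV16} encoded \eqref{eq:J} as an identity for $\lambda$-brackets and used its stability under quasi-determinants to treat every nilpotent element of $\gl_N$.

Carpentier, Lee and Suh \cite{CLS} carried this last method over to superalgebras. Fix $N\geq1$ and a nonempty index set $I$ with $m$ even and $n$ odd elements, and write $\ti$ for the parity of $i\in I$. Let $\V_I^N$ be the superalgebra of differential polynomials in variables $u_{M,ij}$ of parity $\ti+\tj$, where $0\le M<N$ and $i,j\in I$. Put
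\begin{equation}\label{eq:L}
L_{ij}(\partial)=\sum_{M=0}^{N}u_{M,ij}\partial^M,\qquad u_{N,ij}=\delta_{ij}.
\end{equation}
The \emph{super Adler identity} is
\begin{equation}\label{eq:Adler}
\begin{aligned}
\lb{L_{ij}(z)}{L_{hk}(w)}=(-1)^{\ti\tj+\ti\tilde h+\tj\tilde h}\Big(&L_{hj}(z)(z-w-\lambda-\partial)^{-1}L_{ik}(w)\\
&-L_{hj}(w+\lambda+\partial)(z-w-\lambda-\partial)^{-1}L_{ik}^*(\lambda-z)\Big),
\end{aligned}
\end{equation}
where $L_{ik}^*(\lambda-z)=\sum_M(z-\lambda-\partial)^Mu_{M,ik}$ and $\partial$ acts only on the coefficients of $L_{ik}$. The combined numerator vanishes at $z=w+\lambda+\partial$. Hence the right side is a polynomial in $z,w,\lambda$, and it does not matter how the denominator is expanded.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{CLS}.

\begin{thm}[Theorem \ref{thm:iso}]\label{thm:A}
The identity \eqref{eq:Adler} makes $\V_I^N$ a Poisson vertex superalgebra. It is isomorphic to the classical $\W$-superalgebra $\W(\gl(Nm|Nn),f)$ of level $-1$, where $f$ is the rectangular nilpotent element of type $N\times(m|n)$.
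\end{thm}

\begin{thm}[Proposition \ref{prop:Lax} and Theorem \ref{thm:int}]\label{thm:B}
Let $N\ge2$ and $h_k=\frac Nk\Res\str L^{k/N}$ for $k\ge1$. The Hamiltonian equations $du/dt_k=\lb{h_k}{u}|_{\lambda=0}$ are the Lax equations
\[
\frac{dL}{dt_k}=[(L^{k/N})_+,L].
\]
They form an integrable bi-Hamiltonian system on $\V_I^N\simeq\W(\gl(Nm|Nn),f)$, and each of them conserves all the functionals $\int h_l$.
\end{thm}

These statements correct two sign conventions in the October 2023 version of \cite{CLS}. First, \eqref{eq:Adler} has the overall sign used in Examples 3.6 and 4.11 there. The defining identity displayed there has the opposite sign, which corresponds to level $+1$. Remark \ref{rem:level} covers both signs, and indeed every nonzero level. Second, we always multiply matrices by rows and columns, without signs. The hierarchy in \cite{CLS} is written with a signed product $\circ$. That form follows from ours after the signs of some generators are changed (Remark \ref{rem:circ}), and it fails without such a change (Example \ref{ex:circ}).

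Here is the idea of the proof. For the block Drinfeld--Sokolov operator $A$ there are a column $\bc$ and a row $\br$ of differential operators with
\[
A\bc=\be_NL,\qquad \br A=L\be_1^{T}.
\]
The coefficients of $\bc$ and $L$ are coordinates on the unreduced phase space. Gauge transformations move $\bc$ freely and fix $L$, so the coefficients of $L$ generate the $\W$-superalgebra. A functional with gradient $F$ moves $A$ by
\[
\be_N(LF\br)_+A-A(\bc FL)_+\be_1^T .
\]
This matrix is supported in the last block row and the first block column, so it respects the constraints. Multiplying it by $\br$ and $\bc$ gives \eqref{eq:J}. One choice of $F$ now yields the Adler identity, and another yields the Lax equations.

These two steps, Propositions \ref{prop:gen} and \ref{prop:flow}, replace the following ingredients of \cite{CLS}: the general structure theorem for $\W$-superalgebras (Proposition 2.4), the separate proof of the Poisson axioms (Theorem 3.7), the inversion of Adler-type operators (Lemma 4.4 and Proposition 4.5), the case analysis for gauge invariance (Lemma 4.6 and Proposition 4.7), and the $\lambda$-brackets of fractional powers (Lemma 5.2). We also need no Miura map, no Poisson--Lie property, and no computation on a gauge slice. The only result we quote without proof is that the $\W$-superalgebra is a Poisson vertex superalgebra.

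Several ideas are borrowed. Obtaining $L$ from $A$ by elimination, and fixing the gauge by a unitriangular matrix, go back to \cite{DS85}. In the companion gauge, our matrix $\Res(\bc F\br)$ is the gradient familiar from the scalar theory \cite{DS85,Dic97}, and the direct proofs in that theory are the closest ancestors of ours. Absorbing signs into auxiliary variables is the ``even rules'' principle \cite{DM99}. The trace calculus of fractional powers is that of \cite{GD76,Adl79}. What we add is the arrangement above, in which $\bc$ and $\br$ are used together on the whole constraint surface.

Section \ref{sec:pre} recalls the definitions, and Section \ref{sec:Adler} translates $\lambda$-brackets into matrix notation. Theorem \ref{thm:A} is proved in Section \ref{sec:W}, and Theorem \ref{thm:B} in Section \ref{sec:int}.

\section{Preliminaries}\label{sec:pre}

We work over $\mathbb C$. A differential superalgebra $\V$ is unital, associative and supercommutative, with an even derivation $\partial$. Elements are homogeneous whenever their parity $\tilde a$ is used. We write $a^{(s)}=\partial^s(a)$ and denote the projection $\V\to\V/\partial\V$ by $\int$.

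\subsection{Poisson vertex superalgebras}
A \emph{$\lambda$-bracket} on $\V$ is an even bilinear map $\lb ab=\sum_{s\ge0}\lambda^sa_{(s)}b\in\V[\lambda]$ such that
\begin{gather}
\lb a{\partial b}=(\lambda+\partial)\lb ab,\qquad
\lb a{bc}=\lb abc+(-1)^{\tilde a\tilde b}b\lb ac,\label{eq:second}\\
\lb{\partial a}b=-\lambda\lb ab,\qquad
\lb{ab}c=\sum_s\big((\lambda+\partial)^sa\big)\,b_{(s)}c+(-1)^{\tilde a\tilde b}\sum_s\big((\lambda+\partial)^sb\big)\,a_{(s)}c.\label{eq:first}
\end{gather}
It is therefore determined by its values on generators. We call $\V$ a \emph{Poisson vertex superalgebra} (PVsA) if moreover
\[
\lb ab=-(-1)^{\tilde a\tilde b}\{b\,{}_{-\lambda-\partial}\,a\},\qquad
\lb a{\{b\,{}_\mu\,c\}}=\{\lb ab\,{}_{\lambda+\mu}\,c\}+(-1)^{\tilde a\tilde b}\{b\,{}_\mu\,\lb ac\}.
\]

\subsection{Classical $\W$-superalgebras}
Let $\g=\gl(Nm|Nn)$, with rows and columns indexed by pairs $\alpha=(\mu,i)\in\{1,\dots,N\}\times I$ of parity $\tilde\alpha=\ti$. Its elements are $N\times N$ arrays of $I\times I$ blocks, and the word \emph{triangular} always refers to these blocks. Let $(x|y)=\str(xy)$. The affine PVsA of level $\kappa$ is $\V(\g)=S(\mathbb C[\partial]\otimes\g)$ with
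\[
\lb xy=[x,y]+\kappa\lambda(x|y),\qquad x,y\in\g.
\]
Except in Remark \ref{rem:level}, we take $\kappa=-1$. Writing $q_{\alpha\beta}$ for the matrix unit $e_{\alpha\beta}$ regarded as an element of $\V(\g)$, we have
\begin{equation}\label{eq:aff}
\lb{q_{\alpha\beta}}{q_{\gamma\eta}}=\delta_{\beta\gamma}q_{\alpha\eta}-(-1)^{(\tilde\alpha+\tilde\beta)(\tilde\gamma+\tilde\eta)}\delta_{\alpha\eta}q_{\gamma\beta}-(-1)^{\tilde\alpha}\delta_{\beta\gamma}\delta_{\alpha\eta}\lambda .
\end{equation}

The rectangular nilpotent element $f$ has identity blocks in the positions $(\mu+1,\mu)$ and zeros elsewhere. In its Dynkin grading $\g=\bigoplus_d\g_d$, the block $(\mu,\nu)$ has degree $\nu-\mu$. Thus $\g=\mathfrak p\oplus\mathfrak n$, where $\mathfrak p=\g_{\le0}$ is lower triangular and $\mathfrak n=\g_{\ge1}$ is strictly upper triangular. Let $\pi$ denote the lower triangular part of a matrix, and put $\cP=\V(\mathfrak p)$. Let $\rho:\V(\g)\to\cP$ be the homomorphism of differential superalgebras with $\rho(x)=\pi(x)-(f|x)$ for $x\in\g$. The \emph{classical $\W$-superalgebra} is
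\begin{equation}\label{eq:W}
\W=\W(\g,f)=\{\,b\in\cP\mid \rho\lb xb=0\text{ for all }x\in\mathfrak n\,\}.
\end{equation}
It is a PVsA for the bracket $\rho\lb ab$; see \cite{DSKV13,Suh16}.

\subsection{Integrable Hamiltonian systems}
For a PVsA $\V$, the formula $[\int a,\int b]=\int\lb ab|_{\lambda=0}$ makes $\V/\partial\V$ a Lie superalgebra. By the Jacobi identity, it acts on $\V$ through the derivations $\lb a{\cdot}|_{\lambda=0}$. As in \cite{CLS}, an \emph{integrable system} is an infinite-dimensional abelian subalgebra of $\V/\partial\V$. The corresponding derivations commute, and they conserve every functional in the subalgebra.

\section{Adler-type brackets in matrix form}\label{sec:Adler}

\subsection{Even matrix operators}
We use pseudo-differential operators over a differential superalgebra, with $\partial^pa=\sum_{s\ge0}\binom psa^{(s)}\partial^{p-s}$. For such an operator $B$, we write $B_+$ for its differential part, $B_-=B-B_+$, and $\Res B$ for the coefficient of $\partial^{-1}$. All matrices of operators below are \emph{even}: the $(\alpha,\beta)$ entry has parity $\tilde\alpha+\tilde\beta$. They are multiplied by rows and columns without signs, which is the $\star$-product of \cite{CLS}. Put $\str B=\sum_\alpha(-1)^{\tilde\alpha}B_{\alpha\alpha}$ and $\Tr B=\int\Res\str B$.

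\begin{lem}[cf.\ \cite{Adl79}]\label{lem:trace}
We have $\Tr(B_1B_2)=\Tr(B_2B_1)$ for even, possibly rectangular, matrix operators.
\end{lem}

\begin{proof}
It suffices to take $B_1=b_1\partial^{p_1}$ and $B_2=b_2\partial^{p_2}$ with $s=p_1+p_2+1\ge0$. The two sides are then $\binom{p_1}s\int\str(b_1b_2^{(s)})$ and $\binom{p_2}s\int\str(b_2b_1^{(s)})$. They agree by integration by parts, since $\binom{p_2}s=(-1)^s\binom{p_1}s$ and $\str$ is cyclic on even matrices with supercommuting entries.
\end{proof}

\subsection{Variations}
Let $\cR$ be obtained from $\cP$ by adjoining infinitely many even and infinitely many odd differential indeterminates, called \emph{test variables}. A \emph{variation} is an even derivation $D:\cP\to\cR$ commuting with $\partial$. Its values on free generators are arbitrary, subject to parity, and it acts on operators coefficientwise.

For $a\in\V(\g)$ and $\phi\in\cR$ of the same parity, put
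\begin{equation}\label{eq:X}
X_{\phi,a}(b)=\sum_{s\ge0}\phi^{(s)}\rho(a_{(s)}b),\qquad b\in\cP .
\end{equation}
In words, each $\lambda^s$ in $\rho\lb ab$ is replaced by a left factor $\phi^{(s)}$. By \eqref{eq:second}, $X_{\phi,a}$ is a variation. If $\phi$ is a test variable, then $X_{\phi,a}(b)$ determines $\rho\lb ab$. The next lemma is a form of the master formula of \cite{BDSK09}.

\begin{lem}\label{lem:chain}
Take finitely many pairs $\phi_l\in\cR$, $a_l\in\cP$ with $\tilde\phi_l=\tilde a_l$. If $\sum_l\int\phi_l\,Da_l=0$ for every variation $D$, then $\sum_lX_{\phi_l,a_l}=0$.
\end{lem}

\begin{proof}
For $a,b\in\cP$, both $T(\phi,a)=\int\phi\,Da$ and $T(\phi,a)=X_{\phi,a}$ satisfy
\[
T(\phi,1)=0,\qquad T(\phi,\partial a)=-T(\partial\phi,a),\qquad T(\phi,ab)=T(\phi a,b)+(-1)^{\tilde a\tilde b}T(\phi b,a).
\]
In the second case this is \eqref{eq:first}. Using these rules in both sums, we may assume that the $a_l$ are distinct free generators of $\cP$. Let $D$ send $a_l$ to a test variable $\tau$ that does not occur in $\phi_l$, and send the other generators to zero. Then $\phi_l\tau$ is a total derivative. A nonzero total derivative that is linear in $\tau,\tau',\dots$ involves some $\tau^{(s)}$ with $s\ge1$. Hence $\phi_l=0$.
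\end{proof}

\subsection{The affine bracket and the super Adler identity}
Let $Q$ be the even matrix with entries $Q_{\alpha\beta}=(-1)^{\tilde\alpha}q_{\alpha\beta}$, and let $P=\pi(Q)$. The Drinfeld--Sokolov operator is
\begin{equation}\label{eq:A}
A=\partial+\rho(Q)=
\begin{pmatrix}
\partial+P_{11}&-1&&\\
P_{21}&\partial+P_{22}&\ddots&\\
\vdots&&\ddots&-1\\
P_{N1}&P_{N2}&\cdots&\partial+P_{NN}
\end{pmatrix}.
\end{equation}
The entries of the blocks $P_{\mu\nu}$, $\mu\ge\nu$, freely generate $\cP$. For an even matrix $Z$ of the same size with entries in $\cR$, define the variation
\begin{equation}\label{eq:XZ}
X_Z=\sum_{\alpha,\beta}(-1)^{\tilde\alpha+\tilde\beta}X_{Z_{\beta\alpha},\,q_{\alpha\beta}} .
\end{equation}

\begin{lem}\label{lem:aff}
\textup{(a)} We have $X_Z(A)=\pi[Z,A]$.

\textup{(b)} An element $b\in\cP$ lies in $\W$ if and only if $X_Z(b)=0$ for all strictly lower triangular $Z$.
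\end{lem}

\begin{proof}
For $q_{\gamma\eta}\in\mathfrak p$, formula \eqref{eq:aff} gives
\[
X_Z(Q_{\gamma\eta})=\sum_\alpha Z_{\gamma\alpha}\,\rho(Q_{\alpha\eta})-\sum_\beta(-1)^{(\tilde\beta+\tilde\eta)(\tilde\beta+\tilde\gamma)}Z_{\beta\eta}\,\rho(Q_{\gamma\beta})-Z_{\gamma\eta}'.
\]
The sign disappears when the two factors after it are exchanged, so the right side is $[Z,A]_{\gamma\eta}$. The remaining entries of $A$ are constant. This proves (a).

If $Z$ is strictly lower triangular, only elements $q_{\alpha\beta}\in\mathfrak n$ occur in \eqref{eq:XZ}. Each of them can be isolated by taking for $Z$ a test variable times $e_{\beta\alpha}$. Thus (b) restates \eqref{eq:W}.
\end{proof}

The right side of the super Adler identity is a single value of the map \eqref{eq:J}. In the purely even case this is how the identity arose in \cite{DSKV15}.

\begin{lem}\label{lem:Adler}
Let $L$ be an even operator of the form \eqref{eq:L} with coefficients in $\cP$. Fix $z\in\mathbb C$, indices $i,j\in I$, and a test variable $\tau$ of parity $\ti+\tj$. Put $F=(-1)^{\tj}e_{ji}\,(\partial-z)^{-1}\tau$.

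\textup{(a)} For every variation $D$ we have $\Tr(F\,DL)=\int\tau\,DL_{ij}(z)$.

\textup{(b)} The symbol $J(F)_{hk}(w)$ is the right side of \eqref{eq:Adler}, with each $\lambda^s$ replaced by a left factor $\tau^{(s)}$.
\end{lem}

\begin{proof}
Dividing a scalar differential operator $B=\sum_Mb_M\partial^M$ by $\partial-z$, on the right or on the left, gives
\[
\big(B(\partial-z)^{-1}\big)_-=B(z)(\partial-z)^{-1},\qquad
\big((\partial-z)^{-1}B\big)_-=(\partial-z)^{-1}\sum_M(z-\partial)^M(b_M).
\]
By the first formula, $\Tr(DL\cdot F)=(-1)^{\ti+\tj}\int DL_{ij}(z)\,\tau$, which proves (a). By both formulas and the second expression in \eqref{eq:J},
\[
(-1)^{\tj}J(F)_{hk}=L_{hj}(z)(z-\partial)^{-1}\tau L_{ik}(\partial)-L_{hj}(\partial)(z-\partial)^{-1}\sum_M(z-\partial)^M(\tau u_{M,ik}).
\]
Take symbols by the rule $(B_1B_2)(w)=B_1(w+\partial)B_2(w)$. When $\tau^{(s)}$ is written as $\lambda^s$, the action of $\partial$ on $\tau u$ becomes the action of $\lambda+\partial$ on $u$. We obtain the two terms of \eqref{eq:Adler}, except that $\tau$ stands to the right of $L_{hj}$. Moving it to the left gives the total sign $(-1)^{\tj+(\ti+\tj)(\tilde h+\tj)}=(-1)^{\ti\tj+\ti\tilde h+\tj\tilde h}$.
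\end{proof}

\section{Rectangular $\W$-superalgebras and Adler-type operators}\label{sec:W}

\subsection{The quasi-determinant}
Let $\be_1,\dots,\be_N$ be the standard block columns. Define $I\times I$ matrix differential operators over $\cP$ by
\begin{equation}\label{eq:rec}
c_1=1,\qquad c_{\mu+1}=\partial\cdot c_\mu+\sum_{\nu\le\mu}P_{\mu\nu}c_\nu\quad(1\le\mu\le N).
\end{equation}
Then $c_\mu$ is monic of order $\mu-1$. From now on $L=c_{N+1}$, and $\bc$ is the block column with entries $c_1,\dots,c_N$. Similarly, the recursion $r_N=1$, $r_{\nu-1}=r_\nu\partial+\sum_{\mu\ge\nu}r_\mu P_{\mu\nu}$ defines a block row $\br=(r_1,\dots,r_N)$ and an operator $r_0$.

\begin{lem}\label{lem:rc}
We have $A\bc=\be_NL$ and $\br A=L\be_1^T$. Moreover, $DL=\br\,(DA)\,\bc$ for every variation $D$.
\end{lem}

\begin{proof}
The recursions say that $A\bc=\be_NL$ and $\br A=r_0\be_1^T$. Hence $r_0=\br A\bc=L$. Apply $D$ to the first identity and multiply by $\br$ on the left. This gives $DL=\br(DA)\bc+L\,Dc_1$, and $Dc_1=0$.
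\end{proof}

In particular, the $(1,N)$ block of $A^{-1}$ is $L^{-1}$, so $L$ is a quasi-determinant of $A$. The automorphism acting by $(-1)^d$ on $\g_d$ turns it into the operator of \cite[Section 4.2]{CLS}, where $\rho$ is taken with the opposite sign of $f$.

\subsection{Generators and brackets}

\begin{prop}\label{prop:gen}
The entries of the non-leading coefficients of $L$ freely generate $\W$ as a differential superalgebra.
\end{prop}

\begin{proof}
Write $\bc=C\,(1,\partial,\dots,\partial^{N-1})^T$, where $C$ is a lower unitriangular matrix over $\cP$. The recursion \eqref{eq:rec} can be solved for $P$. Indeed, take any even monic operators $c_2,\dots,c_{N+1}$ of orders $1,\dots,N$ over any differential superalgebra. Then $c_{\mu+1}-\partial\cdot c_\mu$ has order less than $\mu$, so it is uniquely a left linear combination of $c_1,\dots,c_\mu$ with matrix coefficients. Thus $P\mapsto(C,L)$ is an invertible change of variables, given by differential polynomials in both directions. Consequently $\cP$ is freely generated by the strictly lower triangular entries $C_{\alpha\beta}$ together with the entries of the non-leading coefficients of $L$.

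Let $Z$ be strictly lower triangular. Then $[Z,A]$ is lower triangular, so $X_Z(A)=ZA-AZ$ by Lemma \ref{lem:aff}(a). Apply $X_Z$ to $A\bc=\be_NL$. Since $Z\be_N=0$, we get
\[
A\big(X_Z(\bc)-Z\bc\big)=\be_NX_Z(L).
\]
The first block of the column $X_Z(\bc)-Z\bc$ is zero. By the shape of \eqref{eq:A}, the first $N-1$ rows of this equation force its other blocks to vanish in turn. Therefore
\[
X_Z(C)=ZC,\qquad X_Z(L)=0 .
\]
By Lemma \ref{lem:aff}(b), the coefficients of $L$ lie in $\W$.

Conversely, fix a generator $C_{\alpha\beta}$ and a test variable $\tau$ of the same parity. The matrix $Z=\tau e_{\alpha\beta}C^{-1}$ is strictly lower triangular, and in the new variables $X_Z=\sum_s\tau^{(s)}\,\partial/\partial C_{\alpha\beta}^{(s)}$. So an element of $\W$ involves none of the variables $C_{\alpha\beta}^{(s)}$.
\end{proof}

\begin{prop}\label{prop:flow}
Let $a\in\W$ and $\phi\in\cR$ have the same parity. Let $F$ be an even $I\times I$ pseudo-differential operator over $\cR$ such that $\int\phi\,Da=\Tr(F\,DL)$ for every variation $D$. Then $X_{\phi,a}(L)=J(F)$.
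\end{prop}

\begin{proof}
Put $Y=\bc F\br$ and $Z=\Res Y$. By Lemmas \ref{lem:rc} and \ref{lem:trace},
\[
\int\phi\,Da=\Tr(Y\,DA)=\int\str(Z\,DP)=\sum_{q_{\alpha\beta}\in\mathfrak p}(-1)^{\tilde\alpha+\tilde\beta}\int Z_{\beta\alpha}\,Dq_{\alpha\beta}.
\]
By Lemma \ref{lem:chain}, $X_{\phi,a}$ is the part of the sum \eqref{eq:XZ} with $q_{\alpha\beta}\in\mathfrak p$. The other terms vanish on $\W$, so $X_{\phi,a}(L)=X_Z(L)$.

Since $A$ is monic of order one, $Z=(AY)_+-AY_+=(YA)_+-Y_+A$. Use the first expression in $ZA$ and the second in $AZ$:
\[
[Z,A]=(AY)_+A-A(YA)_+=\be_N(LF\br)_+A-A(\bc FL)_+\be_1^T .
\]
This matrix is supported in the last block row and the first block column. It is therefore lower triangular, and so it equals $X_Z(A)$. By Lemma \ref{lem:rc} and $c_1=r_N=1$,
\[
X_Z(L)=\br[Z,A]\bc=(LF\br)_+\be_NL-L\be_1^T(\bc FL)_+=(LF)_+L-L(FL)_+ .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:iso}
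There is a unique $\lambda$-bracket on $\V_I^N$ satisfying \eqref{eq:Adler}, and it is a PVsA bracket. Sending the operator \eqref{eq:L} to $c_{N+1}$ defines an isomorphism of PVsAs $\V_I^N\simeq\W(\gl(Nm|Nn),f)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gen}, the map is an isomorphism of differential superalgebras. By Lemma \ref{lem:Adler}(a), Proposition \ref{prop:flow} applies to $a=L_{ij}(z)$, $\phi=\tau$ and the operator $F$ of that lemma. By Lemma \ref{lem:Adler}(b), its conclusion says that the bracket of $\W$ satisfies \eqref{eq:Adler} for every $z\in\mathbb C$, hence identically in $z$. Transporting this bracket to $\V_I^N$ proves existence and the PVsA axioms. Uniqueness holds because \eqref{eq:Adler} prescribes the bracket on generators.
\end{proof}

\begin{rem}\label{rem:level}
Every level $\kappa\ne0$ follows by rescaling. Put $t=-1/\kappa$, and let $\theta$ be the automorphism of the differential superalgebra $\V(\g)$ acting by $t^{1-d}$ on $\g_d$. It commutes with $\rho$. With the level shown as a subscript, we have $\lb{\theta a}{\theta b}_{\kappa}=t\,\theta\lb ab_{-1}$ on generators, and hence everywhere. So the $\W$-superalgebra of level $\kappa$ is isomorphic to $\V_I^N$ with the bracket \eqref{eq:Adler} multiplied by $-1/\kappa$. In particular, reversing the sign of \eqref{eq:Adler} gives level $+1$, as in \cite{DSKV16}.
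\end{rem}

\subsection{An example}

\begin{ex}\label{ex:two}
For $N=2$ we have
\[
\bc=\begin{pmatrix}1\\ \partial+P_{11}\end{pmatrix},\qquad
\br=(\partial+P_{22},\ 1),\qquad
L=(\partial+P_{22})(\partial+P_{11})+P_{21}=\partial^2+V\partial+U .
\]
The coordinates of Proposition \ref{prop:gen} are the entries of $C_{21}=P_{11}$, $V=P_{11}+P_{22}$ and $U=P_{11}'+P_{22}P_{11}+P_{21}$. The entries of $V$ and $U$ generate $\W$. Those of $V$ satisfy
\[
\lb{v_{ij}}{v_{hk}}=(-1)^{\ti\tj+\ti\tilde h+\tj\tilde h}\big(\delta_{hj}v_{ik}-\delta_{ik}v_{hj}-2\delta_{hj}\delta_{ik}\lambda\big).
\]
\end{ex}

\section{Integrable systems on rectangular $\W$-superalgebras}\label{sec:int}

We now identify $\V_I^N$ with $\W$ and denote its bracket by $\lb\cdot\cdot_H$.

\subsection{Fractional powers}
An even monic matrix operator $B$ of order $N$ has a unique monic $N$-th root $S$ of order one. Indeed, the equation $S^N=B$ determines the coefficients of $S$ one at a time. Put $B^{k/N}=S^k$ for $k\in\mathbb Z$, and $h_k(B)=\frac Nk\Res\str S^k$ for $k\ge1$. Thus $h_k=h_k(L)$.

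\begin{lem}\label{lem:grad}
Let $D$ be an even derivation of the coefficient superalgebra, possibly with values in a larger one, that commutes with $\partial$. Then $\int Dh_k(B)=\Tr(B^{k/N-1}DB)$.
\end{lem}

\begin{proof}
By the Leibniz rule and Lemma \ref{lem:trace}, both $\frac Nk\Tr D(S^k)$ and $\Tr\big(S^{k-N}D(S^N)\big)$ equal $N\Tr(S^{k-1}DS)$.
\end{proof}

\subsection{The bi-Hamiltonian hierarchy}
For $\epsilon\in\mathbb C$, let $\sigma$ be the automorphism of the differential superalgebra $\W$ with $\sigma(L)=L+\epsilon$. Then $\lb ab_\epsilon=\sigma\lb{\sigma^{-1}a}{\sigma^{-1}b}_H$ is a PVsA bracket. On generators it is given by \eqref{eq:Adler} with $L+\epsilon$ in place of $L$. The terms in $\epsilon^2$ cancel, so
\[
\lb\cdot\cdot_\epsilon=\lb\cdot\cdot_H+\epsilon\lb\cdot\cdot_K .
\]
Taking the top coefficient in $\epsilon$ in each axiom shows that $K$ is a PVsA bracket as well. Thus $H$ and $K$ are compatible.

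\begin{prop}\label{prop:Lax}
For all $k\ge1$,
\[
\lb{h_k}L_H\big|_{\lambda=0}=[(L^{k/N})_+,L],\qquad
\lb{h_k}L_K\big|_{\lambda=0}=[(L^{k/N-1})_+,L].
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:grad}, Proposition \ref{prop:flow} applies to $\phi=1$, $a=\sigma^{-1}h_k=h_k(L-\epsilon)$ and $F=(L-\epsilon)^{k/N-1}$. Since $F$ commutes with $L$, it gives $\lb aL_H|_{\lambda=0}=[(LF)_+,L]$. Applying $\sigma$, we obtain
\[
\lb{h_k}L_\epsilon\big|_{\lambda=0}=\big[\big((L+\epsilon)L^{k/N-1}\big)_+,L\big].
\]
Now compare powers of $\epsilon$.
\end{proof}

\begin{thm}\label{thm:int}
Let $N\ge2$. The functionals $\int h_k$ commute for both brackets, and those with $N\nmid k$ are linearly independent. Hence the equations
\[
\frac{du}{dt_k}=\lb{h_k}u_H\big|_{\lambda=0}=\lb{h_{k+N}}u_K\big|_{\lambda=0},\qquad k\ge1,
\]
form an integrable bi-Hamiltonian system on $\W(\gl(Nm|Nn),f)$, with all the $\int h_l$ as integrals of motion.
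\end{thm}

\begin{proof}
The two expressions for $du/dt_k$ agree on generators by Proposition \ref{prop:Lax}. Let $D=\lb{h_k}\cdot|_{\lambda=0}$, for either bracket. Then $DL=[B,L]$ for some $B$. By Lemmas \ref{lem:grad} and \ref{lem:trace}, applied over $\W$,
\[
\int Dh_l=\Tr\big(L^{l/N-1}[B,L]\big)=\Tr\big([L,L^{l/N-1}]B\big)=0 .
\]
For the independence, fix $i\in I$ and give $\mathbb C[t]$ the zero derivation. The homomorphism $\W\to\mathbb C[t]$ defined by $L\mapsto\partial^N+te_{ii}\partial^{N-1}$ kills $\partial\W$. It sends $h_k$ to
\[
(-1)^{\ti}\frac Nk\Res\,\partial^k(1+t\partial^{-1})^{k/N}=(-1)^{\ti}\frac Nk\binom{k/N}{k+1}t^{k+1}.
\]
For $N\nmid k$ these are nonzero monomials of distinct degrees.
\end{proof}

\begin{rem}\label{rem:circ}
The signed product of \cite{CLS} is $(B\circ G)_{ij}=\sum_l(-1)^{(\ti+\tilde l)(\tilde l+\tj)}B_{il}G_{lj}$. Put $\widehat B_{ij}=(-1)^{\ti\tj+\tj}B_{ij}$. Since
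\[
(\ti+\tilde l)(\tilde l+\tj)+(\ti\tilde l+\tilde l)+(\tilde l\tj+\tj)\equiv\ti\tj+\tj\pmod 2,
\]
we have $\widehat{BG}=\widehat B\circ\widehat G$. The map $B\mapsto\widehat B$ also preserves $\str$ and commutes with $\Res$ and $(\cdot)_+$. Hence, with fractional powers of $\widehat L$ taken for the product $\circ$,
\[
h_k=\frac Nk\Res\str\widehat L^{\,k/N},\qquad
\frac{d\widehat L}{dt_k}=(\widehat L^{\,k/N})_+\circ\widehat L-\widehat L\circ(\widehat L^{\,k/N})_+ .
\]
The coefficients of $\widehat L$ also freely generate $\W$. This is \cite[Theorem 1.2]{CLS}, with $\widehat L$ as the Lax operator.
\end{rem}

\begin{ex}\label{ex:circ}
One cannot replace $\widehat L$ by $L$ in Remark \ref{rem:circ}. Take $N=2$ and $I=\{1,2\}$, with $1$ even and $2$ odd. In the notation of Example \ref{ex:two},
\[
h_1=\str\big(U-\tfrac12V'-\tfrac14V^2\big).
\]
Taking the square root of $L$ for the product $\circ$ replaces $V^2$ by $V\circ V$, and so gives the density $h_1+v_{12}v_{21}$. For either product, the right side of the Lax equation has order at most zero, so that equation implies $dV/dt_1=0$. However, Proposition \ref{prop:Lax} and Example \ref{ex:two} give
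\[
\lb{h_1+v_{12}v_{21}}{v_{12}}_H\big|_{\lambda=0}=v_{12}(v_{22}-v_{11})-2v_{12}'\ne0 .
\]
\end{ex}

\end{document}
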